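# Polynomial Diffeomorphisms of $\mathbf C^2$: Maximal Entropy without Pesin Theory

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

A polynomial map of $\mathbf C$ of degree $d>1$ has entropy $\log d$. By a theorem of Lyubich [Ly] and Mañé [Ma], the harmonic measure of its Julia set is the only invariant measure which attains this value. The proofs use inverse branches and counting, and Briend and Duval [BD] carried this method over to endomorphisms of $\mathbf P^k$.

For a polynomial diffeomorphism $f$ of $\mathbf C^2$ with dynamical degree $d>1$, the harmonic measure is the product $\mu=\mu^+\wedge\mu^-$ of the two Green currents. The topological entropy is again $\log d$ (see [FM] and [S]), and Bedford and Smillie [BS2] showed that $h_\mu(f)=\log d$. The main theorem of Bedford, Lyubich and Smillie [BLS, Theorem 3.1] completes the picture: *$\mu$ is the unique measure of maximal entropy.* In this paper we give a short proof of that theorem (Theorem 5.1), including the value of $h_\mu(f)$.

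The earlier proofs known to us all pass through non-uniform hyperbolicity. In [BLS] an ergodic measure of maximal entropy is shown to be hyperbolic, and Pesin theory provides unstable manifolds and a measurable partition subordinate to them. The conditional measures are then identified with slices of $\mu^+$, and their images are shown to converge to $\mu$. De Thélin [dT] and de Thélin and Dinh [dTD] follow the same plan in higher dimension. The recent approach of Luo and Zhou [LZ] codes hyperbolic measures by countable Markov shifts, makes the coding injective, and counts periodic points. The lower bound for $h_\mu(f)$, both in [BS2] and in the later proof [dTGV], rests on Yomdin's theory [Y].

We use none of these tools, nor the ergodicity of $\mu$ or of any other measure. Uniqueness comes from the following estimate: *if $\varphi$ is smooth and $\epsilon>0$, then for all large $N$ and every invariant probability measure $\nu$,*
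$$N\big(h_\nu(f)-\log d\big)+\int\varphi\,\nu\ \le\ \log\int e^\varphi\mu+\epsilon .$$
When $h_\nu(f)=\log d$ the first term disappears, and what remains forces $\nu=\mu$.

To prove the estimate, we insert the weight $e^\varphi$ at every $N$th step of Gromov's volume bound for entropy [G]. We must then follow a current which is repeatedly multiplied by the weight and pulled back by $f^N$. Its failure to be closed is measured by a Dirichlet integral. Multiplying by the weight costs a fixed constant, while the normalized pullback divides this integral by $d^N$. So the current remains almost closed, and by the rigidity theorem of Fornæss and Sibony [FS] it is almost a multiple of $\mu^+$. Each step therefore multiplies its size by at most about $\int e^\varphi\mu$. The same Dirichlet integral gives $h_\mu(f)\ge\log d$.

Several of the devices are borrowed. Bedford and Smillie used the Cauchy–Schwarz inequality to show that pullbacks of truncated currents have closed limits (see [BS2], and [dT] for its combination with rigidity). Products of cutoff functions along an orbit appear in [dTGV], and absorbing constants by passing to a high iterate is familiar from [Y]. Lemma 3.1 is an inequality of Caccioppoli type, and the two-term norm in Lemma 5.4 is in the manner of Lasota and Yorke [LY]. Deducing uniqueness from a bound on pressure is standard (see [W, Chapter 9]), and weighted operators for endomorphisms of $\mathbf P^k$ are studied in [BiD]. What appears to be new is the use of the Dirichlet integral to control arbitrarily long products of weights.

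The facts we quote are listed in §2. The basic inequality is proved in §3. In §4 it is applied to the entropy of $\mu$, and in §5 to uniqueness. §6 is an appendix which recalls the proof of the rigidity theorem.

## §2. Preliminaries

**2.1. Green functions and currents**

By [FM] we may conjugate $f$ to a composition of maps $(x,y)\mapsto(y,p_j(y)-a_jx)$, where $a_j\ne0$, $\deg p_j\ge2$ and $d=\prod\deg p_j$. Let $K^\pm$ be the sets of points with bounded forward and backward orbit, and let $K$ be the compact set $K^+\cap K^-$. We put $d^c=\frac i{2\pi}(\bar\partial-\partial)$ and
$$\ell(z)=\tfrac12\log(1+|z|^2),\qquad \omega=dd^c\ell,\qquad G_N^\pm=d^{-N}\ell\circ f^{\pm N}.$$
Thus $\int\omega^2=1$. The *mass* of a positive $(1,1)$-current $S$ on $\mathbf C^2$ is $\int S\wedge\omega$. A *test function* is a real $C^\infty$ function with compact support.

The following facts are in [BS1]. The functions $G_N^\pm$ converge locally uniformly to continuous plurisubharmonic (psh) functions $G^\pm\ge0$, with
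$$\{G^\pm=0\}=K^\pm,\qquad G^\pm\circ f=d^{\pm1}G^\pm .$$
The currents $\mu^\pm=dd^cG^\pm$ have mass 1, and $\mu=\mu^+\wedge\mu^-$ is an invariant probability measure. Since the potentials converge locally uniformly, every test function $\psi$ satisfies
$$\lim_{N\to\infty}\int\psi\,dd^cG^\mp_N\wedge\mu^\pm=\int\psi\,\mu.\tag{2.1}$$

Every invariant probability measure $\nu$ is carried by $K$, because $\nu\{G^\pm>t\}=\nu\{G^\pm>d^nt\}\to0$ for $t>0$. We also need the following result (see §6).

**Rigidity Theorem** ([FS]; see also [DS]). *A positive closed $(1,1)$-current of finite mass $c$ with support in $K^+$ is equal to $c\mu^+$.*

**2.2. Entropy and pressure**

Throughout, $g=f^N$ denotes an iterate, so that $h_\nu(g)=Nh_\nu(f)$. We write $B(z,r)$ for the Euclidean ball, and
$$B_n(z,r)=\{z'\in\mathbf C^2:|g^kz'-g^kz|<r\text{ for }0\le k<n\}.$$
A set $F$ is *$(n,r)$-separated* if $z'\notin B_n(z,r)$ for all distinct $z,z'\in F$. The Variational Principle [W, Theorem 9.10] gives, for every invariant probability measure $\nu$ and every continuous $\psi>0$ on $K$,
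$$h_\nu(g)+\int\log\psi\;\nu\ \le\ \lim_{r\to0}\limsup_{n\to\infty}\frac1n\log\,\sup_F\sum_{z\in F}\prod_{k=0}^{n-1}\psi(g^kz).\tag{2.2}$$
Here $F$ runs over the $(n,r)$-separated subsets of $K$.

**2.3. Volume of graphs**

Lelong's inequality states that a closed complex surface in $\mathbf C^m$ has volume at least $\pi^2r^4/2$ inside any ball of radius $r$ centered on it [D, Chapter III]. Following Gromov, we apply it to the image of $z\mapsto(z,gz,\dots,g^{n-1}z)$. The ball of radius $r$ about the image of $z$ pulls back into $B_n(z,r)$. Moreover, $\omega$ is comparable to the Euclidean Kähler form on the 1-neighborhood of $K$. So there is a $\kappa>0$, depending only on $K$, such that
$$\int_{B_n(z,r)}\Big(\sum_{k=0}^{n-1}g^{k*}\omega\Big)^2\ge\kappa r^4\qquad(z\in K,\ 0<r\le1,\ n\ge1).\tag{2.3}$$

## §3. Energy along a Closed Current

By a *pair* $(w,T)$ we mean a test function $w$ and a positive closed $(1,1)$-current $T$ on $\mathbf C^2$. Its *mass* and *energy* are
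$$\mathbf M(w,T)=\int w^2\,\omega\wedge T,\qquad \mathcal E(w,T)=\int dw\wedge d^cw\wedge T.$$
The energy involves no metric, so
$$\mathcal E(w\circ g,\,g^*T)=\mathcal E(w,T).\tag{3.1}$$
The expression $du\wedge d^cv\wedge T$ is symmetric in $u$ and $v$, and is a positive measure when $u=v$. Hence for a test function $\chi$ we have
$$\mathcal E(\chi w,T)\le2\max\chi^2\cdot\mathcal E(w,T)+2\int w^2\,d\chi\wedge d^c\chi\wedge T.\tag{3.2}$$
In particular, there is a constant $C_\chi$, depending only on $\chi$, such that
$$\mathcal E(\chi w,T)\le C_\chi\big(\mathbf M(w,T)+\mathcal E(w,T)\big).\tag{3.3}$$

**Lemma 3.1.** *Let $u$ and $v$ be smooth psh functions, and let $s>0$. If $|u-v|\le s^2$ on the support of $w$, then*
$$\int w^2\,dd^cu\wedge T\le e^{2s}\Big(\int w^2\,dd^cv\wedge T+s\,\mathcal E(w,T)\Big).$$

*Proof.* Put $h=(u-v)/s$. Integrating by parts and completing the square, we have
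$$\begin{aligned}
\int e^hw^2\,dd^ch\wedge T&=-\int e^h\big(2w\,dw\wedge d^ch+w^2\,dh\wedge d^ch\big)\wedge T\\
&\le\int e^h\,dw\wedge d^cw\wedge T .
\end{aligned}$$
That is,
$$\int e^hw^2\,dd^cu\wedge T\le\int e^hw^2\,dd^cv\wedge T+s\int e^h\,dw\wedge d^cw\wedge T.$$
All three integrands are positive measures, and $e^{-s}\le e^h\le e^s$ on their supports. $\square$

Taking $v=0$ and $s=1$, and rescaling $u$, we obtain for every smooth psh function $u$
$$\int w^2\,dd^cu\wedge T\le 8\,\Big(\max_{\operatorname{supp}w}|u|\Big)\,\mathcal E(w,T).\tag{3.4}$$

## §4. The Entropy of $\mu$

We bound the measure of $B_n(z,r)$ by the energy of a cutoff function. In this section $\mathcal E(w)$ stands for $\mathcal E(w,\mu^-)$.

**Proposition 4.1.** *We have $h_\mu(f)\ge\log d$.*

*Proof.* Choose $L\ge2$ such that $|fz-fa|\le L|z-a|$ whenever $a\in K$ and $|z-a|\le1$. Fix $N\ge1$ and put $r=L^{-N}$. Then $g(B(a,r))\subset B(ga,1)$ for $a\in K$.

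Let $0\le\theta\le1$ be a test function supported in $B(0,1)$ and equal to 1 on $B(0,\frac12)$. Set
$$\theta_a(z)=\theta\Big(\frac{z-a}r\Big),\qquad u_a(z)=\ell\Big(\frac{z-a}r\Big).$$
There is a constant $C$, independent of $a$ and $N$, such that $d\theta_a\wedge d^c\theta_a\le C\,dd^cu_a$ everywhere and $0\le u_a\le CN$ on $B(a,1)$. By (3.2) and (3.4), then,
$$\mathcal E(\theta_aw)\le C_1N\,\mathcal E(w)\qquad\text{if }\operatorname{supp}w\subset B(a,1),\tag{4.1}$$
with $C_1$ independent of $a$ and $N$.

Given $z\in K$, define
$$w_1=\theta_z,\qquad w_{n+1}=\theta_{g^nz}\cdot(w_n\circ g^{-1}).$$
Then $w_n$ is supported in $B(g^{n-1}z,r)$ and equals 1 on $g^{n-1}B_n(z,r/2)$. The function $w_n\circ g^{-1}$ is supported in $B(g^nz,1)$. Its energy is $d^{-N}\mathcal E(w_n)$, by (3.1) and the relation $g^*\mu^-=d^{-N}\mu^-$. So (4.1) gives
$$\mathcal E(w_{n+1})\le C_1Nd^{-N}\,\mathcal E(w_n).$$

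The functions $G_k^+$ are uniformly bounded on the 1-neighborhood of $K$, and $\mathcal E(\theta_z)$ is bounded for $z\in K$. The invariance of $\mu$, together with (2.1) and (3.4), now yields
$$\mu\big(B_n(z,r/2)\big)\le\int w_n^2\,\mu\le C_2\,\mathcal E(w_n)\le C_3\,(C_1Nd^{-N})^n,$$
where $C_3$ depends on $N$ but not on $z$ or $n$.

Let $\xi$ be a finite Borel partition of $K$ into sets of diameter less than $r/2$. Each element of $\bigvee_{k=0}^{n-1}g^{-k}\xi$ lies in some $B_n(z,r/2)$ with $z\in K$. The entropy of this partition is therefore at least $n\log(d^N/(C_1N))-\log C_3$, and so
$$Nh_\mu(f)=h_\mu(g)\ge N\log d-\log(C_1N).$$
Divide by $N$ and let $N\to\infty$. $\square$

## §5. Uniqueness

We come now to the main result.

**Theorem 5.1.** *Every invariant probability measure $\nu$ satisfies $h_\nu(f)\le\log d$, and equality holds if and only if $\nu=\mu$. Thus $\mu$ is the unique measure of maximal entropy.*

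Fix a test function $\chi$ which is positive on $K$, put $\psi=\chi^2$, and fix a number $\lambda>\int\psi\,\mu$. The theorem will follow from the next estimate.

**Proposition 5.2.** *If $N$ is sufficiently large, then every invariant probability measure $\nu$ satisfies*
$$N\big(h_\nu(f)-\log d\big)+\int\log\psi\;\nu\le\log\lambda .$$

We first show that a pair of small energy, supported near $K^+$, behaves like a multiple of $\mu^+$.

**Lemma 5.3.** *Let $N_j\to\infty$, and let $(w_j,T_j)$ be pairs such that*
$$\mathbf M(w_j,T_j)\le1,\qquad \mathcal E(w_j,T_j)\to0,\qquad \max_{\operatorname{supp}w_j}G^+\to0.$$
*Then*
$$\limsup_{j\to\infty}\int\psi\,w_j^2\,dd^cG^-_{N_j}\wedge T_j\le\int\psi\,\mu.$$

*Proof.* Pass to a subsequence which realizes the upper limit, and along which the currents $S_j=w_j^2T_j$ converge weakly. Their limit $S$ is positive, has mass at most 1, and is supported in $\{G^+=0\}=K^+$.

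Every real test 1-form is a finite sum of forms $\alpha=\eta\,d^cq$, with $\eta$ a test function and $q$ a real linear function. For such a form the Cauchy–Schwarz inequality gives
$$|\langle dS_j,\alpha\rangle|^2=4\Big|\int\eta\,w_j\,dw_j\wedge d^cq\wedge T_j\Big|^2\le C_\alpha\,\mathcal E(w_j,T_j)\,\mathbf M(w_j,T_j)\to0.$$
So $S$ is closed, and by the Rigidity Theorem $S=c\mu^+$ with $0\le c\le1$.

Let $s>0$. For all large $j$ and $k$ we have $|G^-_{N_j}-G^-_k|\le s^2$ on the support of $\chi$, and $\mathcal E(\chi w_j,T_j)\le2C_\chi$ by (3.3). Applying Lemma 3.1 to the pair $(\chi w_j,T_j)$, we get
$$\int\psi\,dd^cG^-_{N_j}\wedge S_j\le e^{2s}\Big(\int\psi\,dd^cG^-_k\wedge S_j+2C_\chi s\Big).$$
Let $j\to\infty$, and then $k\to\infty$. By (2.1) the right side tends to $e^{2s}(c\int\psi\,\mu+2C_\chi s)$. Finally, let $s\to0$. $\square$

Next we estimate the weighted volumes
$$I_n=\int\Big(\prod_{k=1}^n\psi\circ g^k\Big)\,\omega\wedge g^{n*}\omega .$$

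**Lemma 5.4.** *For each sufficiently large $N$ there is a constant $C$ such that $I_n\le C(\lambda d^N)^n$ for all $n\ge0$.*

*Proof.* For each $N$, define
$$\Phi(w,T)=\big((\chi w)\circ g,\ d^{-N}g^*T\big),\qquad \|(w,T)\|=\mathbf M(w,T)+d^{N/2}\mathcal E(w,T).$$
Call a pair *admissible* if $g(\operatorname{supp}w)\subset\operatorname{supp}\chi$. The pair $\Phi(w,T)$ is always admissible. Changing variables by $g$, and using (3.1) and (3.3) for the energy term, we find
$$\|\Phi(w,T)\|\le\int\psi\,w^2\,dd^cG^-_N\wedge T+C_\chi d^{-N/2}\,\|(w,T)\|.\tag{5.1}$$

We claim that if $N$ is large, then $\|\Phi(w,T)\|\le\lambda\|(w,T)\|$ for all admissible pairs. Otherwise there are counterexamples $(w_j,T_j)$ with $N=N_j\to\infty$. Multiplying $T_j$ by a constant, we may assume that
$$\|\Phi(w_j,T_j)\|=\lambda,\qquad \|(w_j,T_j)\|<1.$$
Then $\mathbf M(w_j,T_j)\le1$ and $\mathcal E(w_j,T_j)\le d^{-N_j/2}$. By admissibility, $G^+\le d^{-N_j}\max_{\operatorname{supp}\chi}G^+$ on the support of $w_j$. So Lemma 5.3 applies, and (5.1) gives $\lambda\le\int\psi\,\mu$. This contradicts the choice of $\lambda$ and proves the claim.

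Now apply $\Phi^{n-1}$ to the admissible pair $(\chi\circ g,\ d^{-N}g^*\omega)$. The result is
$$\Big(\prod_{k=1}^n\chi\circ g^k,\ \ d^{-Nn}g^{n*}\omega\Big),$$
whose mass is $d^{-Nn}I_n$. By the claim this is at most $C\lambda^n$ for $n\ge1$. Since $I_0=1$, the lemma follows. $\square$

*Proof of Proposition 5.2.* Put $\Lambda=\lambda d^N$. Take $N$ so large that Lemma 5.4 holds and $\max\psi\le\Lambda$, and let $W_n=\prod_{i=0}^{n-1}\psi\circ g^i$.

Suppose $0\le j\le k<n$. Bound by $\Lambda$ each factor of $W_n$ whose index is outside the range $j<i\le k$, and change variables by $g^j$. This gives
$$\int W_n\;g^{j*}\omega\wedge g^{k*}\omega\le\Lambda^{n-(k-j)}I_{k-j}\le C\Lambda^n.\tag{5.2}$$

Let $\delta>0$. For all small $r$ we have $\psi(z')\ge e^{-\delta}\psi(z)$ whenever $z\in K$ and $|z'-z|<r$. Hence $W_n\ge e^{-n\delta}W_n(z)$ on $B_n(z,r)$. If $F\subset K$ is $(n,2r)$-separated, then the sets $B_n(z,r)$, $z\in F$, are disjoint. By (2.3) and (5.2),
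$$\kappa r^4e^{-n\delta}\sum_{z\in F}W_n(z)\le\int W_n\Big(\sum_{k=0}^{n-1}g^{k*}\omega\Big)^2\le Cn^2\Lambda^n.$$
It follows from (2.2) that
$$Nh_\nu(f)+\int\log\psi\;\nu\le\log\Lambda+\delta,$$
and $\delta$ is arbitrary. $\square$

*Proof of Theorem 5.1.* Letting $N\to\infty$ in Proposition 5.2, we obtain $h_\nu(f)\le\log d$. With Proposition 4.1 this shows that $h_\mu(f)=\log d$.

Suppose that $h_\nu(f)=\log d$. Given a smooth real function $\varphi$ and $t\in\mathbf R$, choose $\chi$ equal to $e^{t\varphi/2}$ on $K$. Proposition 5.2 gives $t\int\varphi\,\nu\le\log\lambda$ for every $\lambda>\int e^{t\varphi}\mu$. Thus
$$t\int\varphi\,\nu\le\log\int e^{t\varphi}\mu\qquad\text{for all }t\in\mathbf R.$$
The two sides agree at $t=0$, so their derivatives agree there. This says that $\int\varphi\,\nu=\int\varphi\,\mu$. Since $\varphi$ is arbitrary, $\nu=\mu$. $\square$

*Remark.* The threshold for $N$ in Proposition 5.2 does not depend on $\nu$. So the same argument shows that invariant measures whose entropies tend to $\log d$ must converge to $\mu$. On the other hand, the method does not describe the conditional measures on unstable manifolds, which [BLS] obtains in the course of its proof.

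## §6. Appendix: The Rigidity Theorem

The theorem is due to Fornæss and Sibony, and we claim no originality for the argument below. It is included to show that only classical potential theory is involved.

We use the filtration of [BS1]. There is an $R\ge1$ such that
$$K^+\subset\{|y|\le\rho(x)\},\qquad\text{where }\rho(x)=\max(|x|,R).$$
Further, if $z\notin K^+$, then the points $(x_n,y_n)=f^nz$ satisfy $|y_n|\to\infty$ and $x_n/y_n\to0$.

Let $S\neq0$ be positive, closed, of finite mass, and supported in $K^+$. It extends to a positive closed current on $\mathbf P^2$ [D, Chapter III], so $S=dd^cu$ with $u$ psh and $u\le C(\ell+1)$. Each function $u_n=u\circ f^{-n}$ is psh, is bounded above by a multiple of $\ell+1$, and is pluriharmonic off $K^+$. The Riesz representation on vertical lines gives
$$u_n(x,y)=b_n+c_n\int\log|y-\zeta|\;\sigma_{n,x}(\zeta),\tag{6.1}$$
where $c_n\ge0$ and $\sigma_{n,x}$ is a probability measure on $\{|\zeta|\le\rho(x)\}$.

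The numbers $b_n$ and $c_n$ do not depend on $x$. Indeed, the mean of $u_n(x,\cdot)$ over $\{|y|=t\}$ equals $b_n+c_n\log t$ and is harmonic in $x$ on $\{\rho(x)<t\}$. So $b_n$ and $c_n$ are harmonic on $\mathbf C$. We have $c_n\ge0$, and the choice $t=2\rho(x)$ shows that $b_n$ has a logarithmic upper bound. Both are therefore constant. Also $c:=c_0>0$, since $S\ne0$.

The second coordinate of $f^n(0,y)$ has degree $d^n$ in $y$, and the first has smaller degree. Letting $y\to\infty$ in the identity $u(0,y)=u_n(f^n(0,y))$, we find that $c_n=cd^{-n}$. For $z\notin K^+$, formula (6.1) now gives
$$u(z)-b_n=cd^{-n}\big(\log|y_n|+o(1)\big)\to cG^+(z).$$
Thus $b_n$ converges, and after adding a constant to $u$ we may assume that $b_n\to0$. Then $u=cG^+$ off $K^+$. For $z\in K^+$ the orbit is bounded, so $u(z)\le b_n+O(d^{-n})$ by (6.1), and hence $u(z)\le0$.

Suppose that $u<0$ on a subset of $K^+$ of positive volume. Then there are a number $\delta>0$, a set $E$ of positive volume, and a bidisk $\Delta$, such that $u\le-2\delta$ on $E$ and $f^nE\subset\Delta$ for all $n\ge0$. By Jensen's inequality,
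$$e^{(b_n-u_n)/c_n}\le\int|y-\zeta|^{-1}\sigma_{n,x}(\zeta).$$
Integrating first in $y$, we see that the integral of the left side over $\Delta$ is bounded independently of $n$. But for large $n$, its integral over $f^nE$ alone is at least
$$e^{\delta d^n/c}\,|\det Df|^{2n}\operatorname{vol}(E),$$
which tends to infinity because $\det Df$ is a nonzero constant. This contradiction shows that $u=cG^+$ almost everywhere. So $S=c\mu^+$, and $c$ is the mass of $S$. $\square$

## References

[BLS] E. Bedford, M. Lyubich & J. Smillie, *Polynomial diffeomorphisms of $\mathbf C^2$. IV: The measure of maximal entropy and laminar currents*, Invent. Math. **112** (1993), 77–125.

[BS1] E. Bedford & J. Smillie, *Polynomial diffeomorphisms of $\mathbf C^2$: currents, equilibrium measure and hyperbolicity*, Invent. Math. **103** (1991), 69–99.

[BS2] E. Bedford & J. Smillie, *Polynomial diffeomorphisms of $\mathbf C^2$. III: Ergodicity, exponents and entropy of the equilibrium measure*, Math. Ann. **294** (1992), 395–420.

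[BiD] F. Bianchi & T.-C. Dinh, *Equilibrium states of endomorphisms of $\mathbf P^k$ I: Existence and properties*, J. Math. Pures Appl. **172** (2023), 164–201.

[BD] J.-Y. Briend & J. Duval, *Deux caractérisations de la mesure d'équilibre d'un endomorphisme de $\mathbf P^k(\mathbf C)$*, Publ. Math. I.H.E.S. **93** (2001), 145–159.

[D] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book, Institut Fourier.

[dT] H. de Thélin, *Sur les automorphismes réguliers de $\mathbf C^k$*, arXiv:0812.3816.

[dTD] H. de Thélin & T.-C. Dinh, *Dynamics of automorphisms on compact Kähler manifolds*, arXiv:1009.5796.

[dTGV] H. de Thélin, T. Gauthier & G. Vigny, *The bifurcation measure has maximal entropy*, arXiv:1805.11508.

[DS] T.-C. Dinh & N. Sibony, *Rigidity of Julia sets for Hénon type maps*, J. Mod. Dyn. **8** (2014), 499–548.

[FS] J. E. Fornæss & N. Sibony, *Complex dynamics in higher dimensions*, in Complex Potential Theory (Montreal, 1993), Kluwer (1994), 131–186.

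[FM] S. Friedland & J. Milnor, *Dynamical properties of plane polynomial automorphisms*, Ergod. Th. & Dynam. Sys. **9** (1989), 67–99.

[G] M. Gromov, *On the entropy of holomorphic maps*, Enseign. Math. **49** (2003), 217–235.

[LY] A. Lasota & J. A. Yorke, *On the existence of invariant measures for piecewise monotonic transformations*, Trans. AMS **186** (1973), 481–488.

[LZ] M. Luo & Q. Zhou, *Measures of maximal entropy for meromorphic maps on compact Kähler manifolds*, arXiv:2610.28617.

[Ly] M. Lyubich, *Entropy properties of rational endomorphisms of the Riemann sphere*, Ergod. Th. & Dynam. Sys. **3** (1983), 351–385.

[Ma] R. Mañé, *On the uniqueness of the maximizing measure for rational maps*, Bol. Soc. Brasil. Mat. **14** (1983), 27–43.

[S] J. Smillie, *The entropy of polynomial diffeomorphisms of $\mathbf C^2$*, Ergod. Th. & Dynam. Sys. **10** (1990), 823–827.

[W] P. Walters, *An Introduction to Ergodic Theory*, Springer-Verlag (1982).

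[Y] Y. Yomdin, *Volume growth and entropy*, Israel J. Math. **57** (1987), 285–300.
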